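# Spin-resolved microscopy of SU(*N*) fermions without parity projection

Claude

*Autonomous unpublished manuscript*

## Abstract

A site of the SU(*N*) Fermi-Hubbard model has $2^N$ Fock states. The recently demonstrated $^{87}$Sr quantum-gas microscope distinguishes 11 of its 1024, because atoms that share a site are lost in pairs. Here we show theoretically how the same ten images can resolve all of them. Before imaging, spin-blind potentials spread the atoms of each site over vertical wells, using only their mutual repulsion. We solve the elementary step, a double well whose tunneling decays exponentially, for every atom number and ramp speed. Four such steps isolate up to ten atoms, with an error exponentially small in the ramp time. An exact sum rule shows that a single ramp also suffices if more wells are available. Within the tight-binding model, ramps of 14 ms leave two atoms together with probability below $10^{-3}$ for up to four atoms per site, and below $6\times10^{-3}$ for up to ten. The scheme thus removes the main reported limitation on measuring SU(*N*) spin correlations.

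## I. Introduction

Site-resolved snapshots give access to the spin and charge correlations of Hubbard systems [1]. Alkaline-earth fermions extend these systems to $N$ equivalent spin states, with $N=10$ for $^{87}$Sr [2]. Any subset of the spins can occupy a site, and multiply occupied sites carry spin of their own. A complete snapshot must therefore report which subset is present.

Gas-Ferrer *et al.* recently imaged the ten spin states of $^{87}$Sr one after another in a single run [3]. Light-assisted collisions restrict their measurement to eleven outcomes per site: empty, or one atom of known spin. Their numerical study identifies this parity projection as the dominant loss of correlation signal. Other recent advances leave it in place. Single $^{87}$Sr atoms released from a tweezer have been sorted into four spin groups [4], and the readout of single nuclear-spin qudits has been analyzed theoretically [5]. A $^{171}$Yb microscope reaches 98.4% pinning fidelity, but is also expected to lose pairs [6]. Three-component $^6$Li gases are imaged two components at a time [7].

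Several remedies exist for simpler systems. Two spins can be separated by a magnetic-field gradient [8,9]. Atom numbers can be recovered by expansion along tubes [10] or by very short exposures [11]. Closest to our approach, Preiss *et al.* [12] and Hartke *et al.* [13] used repulsion to separate pairs into two layers. To our knowledge, no existing method returns the spin content of a multiply occupied site in one shot for $N>2$.

In this work, we give such a method for every $N$ and every filling. Sequential imaging already tells the spins apart, so the atoms need not be sorted by spin, nor their wells resolved optically. It is enough that no two share a well. SU(*N*) symmetry turns this task into a problem of spinless bosons, which we solve exactly. Our results are analytical statements about the model of Sec. II. We report no experiment or simulation, and we do not improve the single-atom imaging fidelity of Ref. [3].

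## II. Setup and spin-blind spreading

The readout starts by freezing the in-plane motion, so that each site becomes an isolated vertical column. Vertical lattices then divide the column into wells $l$, described by

$$
\hat H=-\sum_{l\ne l',\sigma}J_{ll'}\,\hat c^{\sigma\dagger}_{l}\hat c^{\sigma}_{l'}+\frac U2\sum_l \hat n_l(\hat n_l-1)+\sum_l\epsilon_l\hat n_l . \tag{1}
$$

Here $\hat n_l$ counts all atoms in well $l$, and $U>0$. Zeeman energies depend only on the conserved spin populations and can be dropped. We make three assumptions:

1. Equation (1) describes the ramps, with one orbital per well.
2. Before a well is divided, its atoms are transferred adiabatically to the ground state of the new, strongly coupled wells.
3. Atoms in different wells respond to the imaging sequence independently, and equally in all wells.

Suppose a site holds the spins $S=\{\sigma_1<\dots<\sigma_n\}$. Since Eq. (1) conserves each spin population, the state of the column always has the form

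$$
\sum_{l_1,\dots,l_n}\Phi(l_1,\dots,l_n)\,\hat c^{\sigma_1\dagger}_{l_1}\cdots\hat c^{\sigma_n\dagger}_{l_n}|0\rangle . \tag{2}
$$

Each hopping term replaces one creation operator in place, so no fermionic signs arise. The equation for $\Phi$ is independent of $S$ and invariant under permutations of its arguments. All atoms start in one orbital, so $\Phi$ starts symmetric and stays so.

The vertical motion is therefore that of $n$ spinless bosons, while the set $S$ is preserved exactly. The probability $p_n$ that two atoms end up in the same well depends only on $n$.

## III. Exact statistics of a double-well splitting

We first divide one well holding $k$ atoms into two wells, with occupations $a$ and $b=k-a$. The bosons form a spin $k/2$ with $S_z=d/2$, where $d=a-b$. Up to a constant,

$$
\hat H(t)=U\hat S_z^2+\epsilon \hat S_z-2J(t)\hat S_x,\qquad J(t)\propto e^{-t/\tau}, \tag{3}
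$$

where $\epsilon$ is the bias between the wells. The ideal ramp starts in the ground state at $t\to-\infty$. Finite ramps are treated in Sec. V. If $U$ drifts during the ramp, the results carry over with $\int U\,dt$ as the clock, provided $J/U$ decays exponentially in it and $\epsilon/U$ is fixed.

Define

$$
u=\frac{\pi U\tau}{2\hbar},\quad v=\frac{\pi\epsilon\tau}{2\hbar},\quad C_j=2\cosh(v+uj),\quad F_n=\prod_{j=1}^n\sinh ju .
$$

We prove in App. B that, for every $k$, $\epsilon$ and $\tau$, the final occupations have the probabilities

$$
P_{a,b}=e^{u(k-d^2)/2-vd}\,\frac{F_k}{F_aF_b}\,\frac{C_d}{\prod_{j=-b}^{a}C_j}. \tag{4}
$$

This distribution has a simple description. Place the atoms one at a time and, when the current imbalance is $d$, put the next atom in the first well with probability

$$
\frac{1}{1+e^{\pi\tau(\epsilon+Ud)/\hbar}} . \tag{5}
$$

The result is exactly Eq. (4). Each atom chooses its well as if at temperature $k_BT=\hbar/\pi\tau$, given the repulsion of those placed before it. For $\tau\to0$ the distribution is binomial, as expected for a sudden cut.

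Call a splitting balanced if $|a-b|\le1$. For $|\epsilon|<U$, Eq. (5) implies (App. B)

$$
\Pr(\text{unbalanced})\le\rho\equiv e^{-\pi\tau(U-|\epsilon|)/\hbar}. \tag{6}
$$

The bound does not depend on $k$, so one ramp serves all occupations at once. Its exponent is sharp, since for $k=2$ the failure probability is at least $\rho/4$.

Number squeezing during splitting is well known from approximate treatments [14]. For $k=1$, and for $k=2$ without bias, Eq. (4) reduces to Demkov's two-level result [15]. Related integrable driven models, some with thermal outcomes, are solved in Refs. [16,17]. Our derivation starts from an integral of the type found by Nagoya for the quantum Painlevé III equation [18]. We are not aware of an earlier derivation of Eqs. (4) and (5) for general $k$.

## IV. Spin-resolved detection of all 1024 Fock states

We apply the ramp of Eq. (3) in $r$ rounds, each of which divides every well in two. Tunneling between different pairs of wells stays off, so the groups of atoms split independently.

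If all splittings are balanced, no well holds more than $\lceil n/2^j\rceil$ atoms after round $j$. For $n\le2^r$, every atom then ends up alone. Exactly $n-1$ of these splittings involve two or more atoms, and a union bound gives

$$
p_n\le(n-1)\,e^{-\pi\tau(U-|\epsilon|)/\hbar},\qquad 1\le n\le2^r . \tag{7}
$$

The $N$ detection blocks of Ref. [3] follow, each consisting of optical pumping, imaging and removal of one spin state. With one atom per well, no pairs are available for light-assisted collisions. A column lights up in image $\sigma$ precisely when $\sigma\in S$, apart from single-atom imaging errors.

This conclusion holds for an arbitrary many-body state. The spreading acts on each column separately and commutes with every spin population $\hat n_i^\sigma$ of site $i$. It therefore preserves their joint distribution, and it spoils the record of a site holding $n$ atoms with probability at most $p_n$.

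For $^{87}$Sr, **four rounds and ten images resolve all 1024 Fock states of every site**. Both numbers are minimal in the following sense. Three rounds of two-way splitting create only eight wells, and nine bright-or-dark images distinguish only 512 states.

The rounds can also be traded for more wells. Let $\hat H=\hat A+J(t)\hat B$ be any finite-dimensional Hamiltonian with $J\propto e^{-t/\tau}$, started in the nondegenerate ground state of $\hat B$. Let $\bar A$ be the initial mean of $\hat A$. We show in App. C that the final state obeys

$$
\big\langle e^{2\pi\tau\hat A/\hbar}\big\rangle=e^{2\pi\tau\bar A/\hbar}. \tag{8}
$$

This sum rule belongs to the family of analyticity constraints studied by Sinitsyn [19]. It controls the final energy without any estimate of the gap along the ramp.

We apply it to $n$ atoms on an open chain of $L\ge2$ degenerate wells, with $\hat A$ the interaction energy. Initially the atoms occupy the orbital $\sqrt{2/(L+1)}\,\sin[\pi l/(L+1)]$, whose fourth powers sum to $3/[2(L+1)]$. Hence $\bar A=3Un(n-1)/[4(L+1)]$. A shared well costs at least $U$, so Markov's inequality gives

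$$
p_n\le\exp\left\{-\frac{2\pi U\tau}{\hbar}\left[1-\frac{3n(n-1)}{4(L+1)}\right]\right\}. \tag{9}
$$

Well offsets spanning a range $\Delta\epsilon$ reduce the bracket by at most $n\Delta\epsilon/U$. A single ramp thus separates any number of atoms once $L+1>3n(n-1)/4$. This route is attractive at small $n$: for three atoms and seven wells, the bracket equals $7/16$.

## V. Error budget for $^{87}$Sr

A finite ramp starts in the ground state at $J=J_0$ and runs to $J=J_f$, after which tunneling is switched off. Write $\lambda=U\tau/\hbar$ and $\zeta_0=U/2J_0$. For $|\epsilon|\le U/2$ and $k\zeta_0<4$, App. D shows that a group of $k$ atoms splits unevenly with probability at most

$$
f_k=\left[\sqrt\rho+\frac{2.25\,\sqrt k\,\zeta_0^{3/2}}{\lambda\,(1-k\zeta_0/4)^3}+k\lambda\frac{J_f}{U}\right]^2 . \tag{10}
$$

It follows that $p_n\le f_n+p_{\lceil n/2\rceil}+p_{\lfloor n/2\rfloor}$, with $p_1=0$.

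The scattering length of $^{87}$Sr is $96.2\,a_0$ [20]. Trap frequencies of $2\pi\times(30,30,18)$ kHz then give $U/h\approx1.5$ kHz. We choose $\lambda=4\pi$, $J_0=5U$ and $J_f=10^{-4}U$, so that $\tau=1.3$ ms and each ramp lasts 14 ms. The last lattice is taken to be a retroreflected 813-nm beam, with spacing 407 nm. Table I lists the resulting bounds. They are dominated by the finite ends of the ramp, since $\rho\le2.7\times10^{-9}$.

**Table I.** Bounds from Eq. (10), valid for any bias up to $h\times750$ Hz. The first row is the scheme of Ref. [3].

| Rounds | Atoms per site | Fock states resolved | Vertical extent | Bound on $p_n$ |
|---|---|---|---|---|
| 0 | $\le1$ | 11 | – | – |
| 1 | $\le2$ | 56 | 0.4 µm | $1.5\times10^{-4}$ |
| 2 | $\le4$ | 386 | 1.2 µm | $7.1\times10^{-4}$ |
| 3 | $\le8$ | 1013 | 2.8 µm | $3.2\times10^{-3}$ |
| 4 | $\le10$ | 1024 | 6.1 µm | $5.5\times10^{-3}$ |

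The remaining effects lie outside Eq. (1), and we only estimate them.

*Three-body loss.* Three atoms in an orbital $\phi$ recombine at the rate $\beta\int|\phi|^6$, with $\beta=2.0(2)\times10^{-30}\,\mathrm{cm^6/s}$ [20]. For our parameters this is $0.13\ \mathrm{s^{-1}}$, or 0.2% per triple and ramp. Ten evenly divided atoms contain 20 triples, giving about 4% in the first round. At the highest occupations this loss exceeds the splitting error. It stops once the atoms are isolated, well before the seconds-long imaging sequence.

*Depth of focus.* At 689 nm and numerical aperture 0.5, the depth of focus is about $\pm1.4$ µm. Two rounds fit well inside it and three fill it. The fourth needs imaging with an extended depth of focus.

*Potentials.* Two rounds can use two fixed vertical lattices. Further rounds are best done with adjustable spacing, so that each runs in the same geometry. The lattice phase must offset the gravitational bias of $h\times0.87$ kHz per well, and the light sheet must be weakened after the first round. Higher orbitals matter most near $J_0$, where the tunnel splitting approaches the vertical trap frequency. Their effect, and that of multibody interaction shifts [20], is not included in Table I.

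## VI. Detection response and spin correlations

Single-atom errors remain at the level measured in Ref. [3]. In particular, about 4% of the atoms appear in more than one image because of spin depolarization. Such events now mimic a doublon, so they cannot be removed by keeping only the first detection. They limit the fidelity of individual snapshots.

Averaged correlators can nevertheless be corrected, because the response is now linear in the occupations. Let $y_i^\sigma$ be the background-subtracted signal of site $i$ in image $\sigma$. When the spreading succeeds, assumption 3 gives it the conditional mean $\sum_{\sigma'}M_{\sigma\sigma'}n_i^{\sigma'}$. The matrix $M$ can be calibrated with isolated atoms, and it is invertible whenever each atom emits mostly into its own image.

Set $\tilde n_i=M^{-1}y_i$. If readout errors on different sites are independent, products of $\tilde n$ over distinct sites are unbiased estimates of the corresponding products of $\hat n$, up to spreading failures. This is standard response inversion, and it yields the full correlator

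$$
C^z_{ij}=\sum_{\sigma\ne\sigma'}\left[\langle\hat n_i^\sigma\hat n_j^\sigma\rangle_c-\langle\hat n_i^\sigma\hat n_j^{\sigma'}\rangle_c\right]. \tag{11}
$$

No such inversion exists for parity-projected data, in which every doublon looks like a hole.

Free fermions show how much signal is at stake. Let each spin have density $\nu$ and coherence $G=|\langle\hat c_i^{\sigma\dagger}\hat c_j^\sigma\rangle|$. By Wick's theorem, a given spin occupies both sites, only site $i$, or neither with probabilities

$$
q_2=\nu^2-G^2,\qquad q_1=\nu(1-\nu)+G^2,\qquad q_0=(1-\nu)^2-G^2 .
$$

The full correlator is $C^z_{ij}=-N(N-1)G^2$. Since $q_2q_0-q_1^2=-G^2$, singly occupied sites contribute only

$$
N(N-1)\left(q_2q_0^{N-1}-q_1^2q_0^{N-2}\right)=q_0^{N-2}\,C^z_{ij}. \tag{12}
$$

For neighbors in the ground state of a chain with one atom per site, $\nu=1/N$ and $G=\sin(\pi\nu)/\pi$. The retained fraction is then 37% for SU(3) and 17% for SU(10). The rest involves multiply occupied sites, which the present scheme reads out.

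## VII. Conclusion

We have shown that parity projection can be removed from sequential spin imaging by spin-blind potentials alone. For $^{87}$Sr, this raises the number of resolved states per site from 11 to 1024 without adding an image. The guarantee rests on the exact splitting law of Eq. (4), or alternatively on the sum rule of Eq. (8).

The natural first experiment needs a single vertical lattice and one round, which already resolves all 45 doublons. A second round covers the entire local Hilbert space of the SU(3) and SU(4) models. Spin-charge correlations would then be accessible in the metallic and intermediate-coupling regimes, where multiple occupancy is common. The argument applies equally to $^{173}$Yb.

## Appendix A: Solutions for an exponential ramp

Both exact results use the matrix equation

$$
\frac{d\chi}{dw}=\left(B+\frac Tw\right)\chi . \tag{A1}
$$

Here $B\ge0$ has a simple zero eigenvalue, with unit eigenvector $\varphi$, and its next eigenvalue is $\Delta$. The matrix $T$ is anti-Hermitian, with $\langle\varphi|T|\varphi\rangle=0$. We need three standard properties, which we prove for completeness. Write $Q=1-|\varphi\rangle\langle\varphi|$.

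**(i) There is a solution with $\chi=\varphi+O(1/|w|)$ throughout $\mathrm{Re}\,w\ge0$.** On the region $\mathrm{Re}\,w\ge0$, $|w|\ge R\ge1$, consider

$$
\chi(w)=\varphi-\int_0^\infty e^{-Bs}\,\frac{T\chi(w+s)}{w+s}\,ds . \tag{A2}
$$

Let $X=\sup|\langle\varphi|\chi\rangle|$ and $Y=\sup|w|\,\|Q\chi\|$, and note that $|w+s|^2\ge|w|^2+s^2$. Since $\langle\varphi|T|\varphi\rangle=0$, the $\varphi$ component of the integral is at most $\pi\|T\|Y/2|w|$. Its $Q$ component is at most $\|T\|(X+Y/R)/(\Delta|w|)$.

In the norm $X+R^{-1/2}Y$, the integral operator is thus bounded by $\|T\|(\pi/2+1/\Delta)R^{-1/2}$. It is a contraction for large $R$, and iteration gives an analytic solution with the stated behavior. Differentiating Eq. (A2) and integrating by parts recovers Eq. (A1), which continues the solution to all $w\ne0$ in the half-plane.

On both halves of the imaginary axis the evolution is unitary. Hence $\|\chi\|=1$ there.

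**(ii) Every solution bounded as $w\to+\infty$ is a multiple of $\chi$.** For such a solution, variation of constants gives the $Q$ component of Eq. (A2), which is therefore $O(1/w)$. The derivative of the $\varphi$ component is then $O(1/w^2)$, so that component tends to a constant $c$. The solution obeys Eq. (A2) with $c\varphi$ in place of $\varphi$. Uniqueness of the fixed point on the real half-line identifies it with $c\chi$.

**(iii) The vector $w^{-T}\chi$ has the same limit along all directions as $w\to0$ in the half-plane.** Its derivative is $w^{-T}Bw^{T}$ times itself. This coefficient is bounded because $T$ is anti-Hermitian and $|\arg w|\le\pi/2$. By Grönwall's inequality, $w^{-T}\chi$ is bounded and Lipschitz near the origin.

## Appendix B: Splitting probabilities

### 1. Integral solution

Set $w=i\tau J/2\hbar$, $\kappa=iu/\pi$ and $\alpha=iv/\pi$. Since $w\partial_w=-\tau\partial_t$, the Schrödinger equation for Eq. (3) becomes, up to a scalar factor in the wave function,

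$$
w\partial_w\Phi=(-4wS_x+D)\Phi,\qquad D=-\tfrac k2+\alpha d-2\kappa ab . \tag{B1}
$$

Label the well of atom $p$ by $s_p=\pm\frac12$, and let $x_{pq}=x_p-x_q$. For $w>0$ we define

$$
\Phi_s(w)=\int_{\mathbb R^k}d^kx\prod_p e^{(s_p-\alpha)x_p-2w\cosh x_p}\prod_{p<q}\left|2\sinh\frac{x_{pq}}2\right|^{2\kappa}. \tag{B2}
$$

This function is symmetric in the $s_p$. To verify Eq. (B1), let $\langle f\rangle$ denote the integral with an extra factor $f$, and take $\mathrm{Re}\,\kappa>1/2$ for the moment. We have $w\partial_w\Phi_s=-2w\sum_p\langle\cosh x_p\rangle$ and

$$
\cosh x_p=e^{-2s_px_p}+2s_p\sinh x_p .
$$

The first term flips $s_p$, and its sum over $p$ produces $-4wS_x\Phi$. For the second, integration by parts gives

$$
2w\langle\sinh x_p\rangle=\Big\langle s_p-\alpha+\kappa\sum_{q\ne p}\coth\frac{x_{pq}}2\Big\rangle .
$$

Multiplying by $-2s_p$ and summing over $p$ yields

$$
\left(-\tfrac k2+\alpha d\right)\Phi_s-2\kappa\sum_{p<q}(s_p-s_q)\Big\langle\coth\frac{x_{pq}}2\Big\rangle .
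$$

Only the $ab$ pairs in opposite wells contribute. For $s_p=-s_q=\frac12$, the integrand is $e^{x_{pq}/2}$ times a function symmetric under $x_p\leftrightarrow x_q$. Symmetrizing turns both $e^{x_{pq}/2}\coth(x_{pq}/2)$ and $e^{x_{pq}/2}$ into $\cosh(x_{pq}/2)$. Each such pair therefore contributes $-2\kappa\Phi_s$, which proves Eq. (B1). Both sides are analytic for $\mathrm{Re}\,\kappa>0$ and continuous up to $\mathrm{Re}\,\kappa=0$, so the equation holds for imaginary $\kappa$.

### 2. Initial condition

For imaginary $\alpha$ and $\kappa$, the factors containing them have unit modulus. Hence

$$
|\Phi_s|\le\Big(\int e^{x/2-2w\cosh x}dx\Big)^k=(\pi/w)^{k/2}e^{-2kw}.
$$

Let $\varphi$ be the state with $S_x=k/2$, and let $\bar D=\langle\varphi|D|\varphi\rangle$, whose real part is $-k/2$. The function $e^{2kw}w^{-\bar D}\Phi$ is bounded for $w>0$. It solves Eq. (A1) with $B=2k-4S_x$ and $T=D-\bar D$.

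By (ii) it is a multiple of $\chi$, and the multiple is nonzero by Eq. (B3) below. By (i), its continuation to the physical axis $w=i|w|$ starts in the ground state $\varphi$ at $t\to-\infty$.

### 3. Final state

Substitute $t_p=we^{2s_px_p}$ in Eq. (B2). The powers of $w$ combine into $w^D$, and the modulus of the remaining integrand is at most $\prod_pt_p^{-1/2}e^{-t_p}$. A pair in the same well gives the factor $|t_p-t_q|^{2\kappa}(t_pt_q)^{-\kappa}$. A pair in opposite wells gives $(t_pt_q)^\kappa|1-w^2/t_pt_q|^{2\kappa}$. Dominated convergence yields

$$
\lim_{w\to0^+}w^{-D}\Phi_s=I_a\big(\tfrac12-\alpha+\kappa(1-d)\big)\,I_b\big(\tfrac12+\alpha+\kappa(1+d)\big). \tag{B3}
$$

Here $I_n$ is the Laguerre form of Selberg's integral [21],

$$
I_n(\mu)=\int_{\mathbb R_+^n}d^nt\prod_pt_p^{\mu-1}e^{-t_p}\prod_{p<q}|t_p-t_q|^{2\kappa}=\prod_{j=0}^{n-1}\frac{\Gamma(\mu+j\kappa)\,\Gamma(1+(j+1)\kappa)}{\Gamma(1+\kappa)},
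$$

which is valid in particular for $\mathrm{Re}\,\mu>0$ and $\mathrm{Re}\,\kappa\ge0$.

We use $|\Gamma(\frac12+iy/\pi)|^2=\pi/\cosh y$ and $|\Gamma(1+iy/\pi)|^2=y/\sinh y$. The first integral in Eq. (B3) supplies the factors $1/C_j$ with $-b\le j<d$, and the second those with $d<j\le a$. Up to a constant depending only on $k$ and $u$, the squared modulus of Eq. (B3) is

$$
\frac{a!\,b!}{F_aF_b}\,\frac{C_d}{\prod_{j=-b}^aC_j}.
$$

By (iii), the same limit applies on the physical axis, where $|w^D|^2=|w|^{-k}e^{2uab-vd}$. There are $k!/(a!\,b!)$ configurations $s$ with occupations $(a,b)$. Using $2ab=(k^2-d^2)/2$, we obtain Eq. (4) up to normalization.

### 4. Normalization and tail bound

The placement rule of Eq. (5) corresponds to the recursion

$$
P_{a,b}=P_{a-1,b}\frac{e^{-v-u(d-1)}}{C_{d-1}}+P_{a,b-1}\frac{e^{v+u(d+1)}}{C_{d+1}},\qquad P_{0,0}=1 .
$$

Inserting Eq. (4) reduces it to

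$$
C_a\sinh au+C_{-b}\sinh bu=C_d\sinh ku .
$$

This is an identity, since both sides equal $\sinh(v+2au)-\sinh(v-2bu)$. Equation (4) is therefore the distribution generated by Eq. (5), and in particular it is normalized.

From any $|d|\ge1$, the next atom increases $|d|$ with probability at most $\theta=\rho/(1+\rho)$. Let $W_k(m)$ be the probability that $|d|\ge m$ after $k$ atoms. For $m\ge2$,

$$
W_{k+1}(m)\le(1-\theta)\,W_k(m+1)+\theta\,W_k(m-1).
$$

The bound $W_k(m)\le\rho^{m-1}$ holds trivially for $m=1$, and for $k=0$ with $m\ge1$. The recursion preserves it, because $(1-\theta)\rho+\theta/\rho=1$. Setting $m=2$ proves Eq. (6).

## Appendix C: Sum rule

Set $w=i\tau J/\hbar$. Let $B$ be $\hat B$ minus its lowest eigenvalue, and let $T=i\tau(\hat A-\bar A)/\hbar$. Up to a phase, the physical state is the solution $\chi$ of App. A on the positive imaginary axis.

Let $c=\lim_{w\to0}w^{-T}\chi$, which exists by (iii). Near the origin,

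$$
\chi(\pm i|w|)=|w|^T\,e^{\mp\pi\tau(\hat A-\bar A)/2\hbar}\,c+o(1).
$$

The matrix $|w|^T$ is unitary and commutes with $\hat A$. The upper sign identifies the final state as $\psi_f=e^{-\pi\tau(\hat A-\bar A)/2\hbar}c$. By (i), $\chi$ also has unit norm on the negative imaginary axis. The lower sign then gives $\|e^{\pi\tau(\hat A-\bar A)/\hbar}\psi_f\|=1$, which is Eq. (8).

## Appendix D: Finite ramps

We use the standard method of adiabatic estimates [22], with explicit constants. Up to a scalar, $\hat H=2Jh(\zeta)$, where

$$
h=K+\zeta A,\qquad K=\tfrac k2-S_x,\qquad A=S_z^2+\frac\epsilon US_z,\qquad\zeta=\frac U{2J}.
$$

For $|\epsilon|\le U/2$, both $K$ and $A$ are nonnegative. In the time $s=\int2J\,dt/\hbar$, the ramp obeys $d\zeta/ds=\zeta^2/\lambda$.

Let $g(\zeta)$ be the real normalized ground state of $h$, with energy $E$. The trial state $\varphi$ gives $E\le\zeta k/4$, and the second eigenvalue is at least that of $K$, namely 1. For $\zeta\le\zeta_0$, the gap is thus at least $\gamma=1-k\zeta_0/4$.

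Let $\mathcal R$ be the inverse of $h-E$ on the complement of $g$, and let $\tilde A=A-\langle A\rangle_g$. From $0\le\zeta A\le h$ we obtain $\langle A\rangle_g\le k/4$ and $\zeta\|\mathcal R^{1/2}A\mathcal R^{1/2}\|\le1+E/\gamma\le1/\gamma$. Consequently,

$$
\|\mathcal R^{1/2}\tilde A\mathcal R^{1/2}\|\le\frac1{\zeta\gamma},\qquad\|\mathcal R^{1/2}Ag\|\le\omega\equiv\sqrt{\frac k{4\zeta\gamma}} .
$$

Primes denote derivatives with respect to $\zeta$. We have $g'=-\mathcal RAg$, and the vector $\eta=\mathcal Rg'$ satisfies $\|\eta\|\le\omega\gamma^{-3/2}$. Differentiating $(h-E)g'=-\tilde Ag$, $(h-E)\eta=g'$ and $\langle g|\eta\rangle=0$ gives

$$
\eta'=-2\mathcal R^2\tilde Ag'-\mathcal R\tilde A\eta-\langle g'|\eta\rangle\,g .
$$

The first two terms together have norm at most $3\omega/(\zeta\gamma^{5/2})$. The last is orthogonal to them and has norm at most $\omega^2/\gamma^2\le\omega/(\zeta\gamma^{5/2})$. Hence $\|\eta'\|\le\sqrt{10}\,\omega/(\zeta\gamma^{5/2})$.

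Now put $\xi=\zeta^2\eta/\lambda$. Then $[i\partial_s-(h-E)](g+i\xi)=-\partial_s\xi$, and $\xi\to0$ as $\zeta\to0$. By Duhamel's formula, the ideal solution at $\zeta_0$ differs from $g(\zeta_0)$, up to a phase, by at most

$$
\|\xi(\zeta_0)\|+\int_0^{\zeta_0}\|\xi'\|\,d\zeta\le\left(1+\frac43+\frac{2\sqrt{10}}3\right)\frac{\sqrt k\,\zeta_0^{3/2}}{2\lambda\gamma^3}<\frac{2.25\,\sqrt k\,\zeta_0^{3/2}}{\lambda\gamma^3}.
$$

Unitary evolution preserves this distance. Switching off the tunneling at $J_f$ changes the final state by at most the integral of the omitted term, $\int\|2JS_x\|\,dt/\hbar=k\lambda J_f/U$. For the ideal ramp, the unbalanced component has norm at most $\sqrt\rho$. The triangle inequality then gives Eq. (10).
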